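# A short proof of the complex absorbing potential approximation for the perturbed Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kungsman and Melgaard's theorems compare the narrow resonances of a semiclassical Dirac operator with the eigenvalues produced by a complex absorbing potential (CAP). We give a short proof of these theorems, in both directions and with the stated errors. No counting of resonances is needed. If the potential and the absorber are separated, the proof uses no pseudodifferential operators. If they overlap, a scalar Hamiltonian flow suffices and no further power of $\hbar$ is lost.

## 1 Introduction

The CAP method replaces the search for resonances by an eigenvalue problem, in which outgoing waves are damped by an imaginary potential. We consider it for
$$
\mathbb D=-ic\hbar\,\boldsymbol\alpha\cdot\nabla+\beta mc^2+\mathbb V(x),\qquad \mathbb J=\mathbb D-iW(x),
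$$
where $\mathbb V$ has compact support. According to Kungsman and Melgaard [KM, Theorem 5.1], a sufficiently narrow resonance $E-i\gamma$ of $\mathbb D$ has an eigenvalue of $\mathbb J$ within distance $\hbar^{-5}\gamma$, up to a logarithm and an $\mathcal O(\hbar^\infty)$ term. In the opposite direction the distance is $\hbar^{-4}\sqrt\gamma$. Under dynamical assumptions, [KM, Theorem 5.2] extends the first statement to overlapping $\mathbb V$ and $W$, with $\hbar^{-6}$ in place of $\hbar^{-5}$. We prove all three statements.

The argument of [KM] follows Stefanov's treatment of Schrödinger operators [St2], which rests on the passage from quasimodes to resonances of Stefanov–Vodev [SV] and Tang–Zworski [TZ]. It uses counting bounds for resonances and for eigenvalues, lower bounds for infinite determinants away from their zeros, and a priori estimates for the distorted resolvent. The overlapping case also uses semiclassical projections and a matrix Egorov theorem. We replace all of this by three observations.

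First, to find one eigenvalue we may argue in a disk that contains none. There the logarithm of the modulus of a finite determinant is harmonic, and Harnack's inequality gives the a priori bound at once. One proposition handles both $\mathbb D$ and $\mathbb J$.

Second, the error made by cutting off a resonant state contains a factor $\sqrt{\operatorname{Re}W}$, and on such terms the resolvent of $\mathbb J$ costs only the square root of its norm. This is why the distance is linear in $\gamma$. In [KM, Section 8.1] linearity is deduced from a bound $\|[\mathbb D,\chi]u\|=\mathcal O(\hbar^\infty)$ for the resonant state $u$. We cannot use that bound, since symmetry of $\mathbb D$ forces $\|[\mathbb D,\chi]u\|\ge\gamma\|\chi u\|$.

Third, under the hyperbolicity condition, multiplying $\mathbb D-E$ by one first order operator makes its principal symbol scalar.

Several ingredients have antecedents. Finite rank reductions, determinants and Harnack's inequality are used by Sjöstrand [Sj]; see also [MRS] and, for Dirac operators, [Kh]. The last step of Proposition 7.1 is a form of the maximum principle of [TZ]. Lemma 8.1 is a Dirac analogue of an estimate of Burq [Bu] and Stefanov [St1], proved here by nonstationary phase. Square root bounds for resolvents localized on one side appear in Datchev–Vasy [DV]. The reduction of a system to a scalar principal symbol is classical; see Dencker [De]. The quasimode for the converse direction, and the differential inequality in Lemma 8.2, follow [St2, KM].

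## 2 Preliminaries

**Notation.** We fix $I=[l_0,r_0]$ with $mc^2<l_0<r_0<\infty$, and $\hbar>0$ is always sufficiently small. Constants $C$ and remainders $\mathcal O(\hbar^\infty)$ are uniform in the spectral parameters. Open balls in $\mathbb R^3$ are written $B(x,R)$, and open disks in $\mathbb C$ are written $D(z,r)$. The spaces $L^2$ and $H^1$ consist of $\mathbb C^4$-valued functions, and $\|u\|_X$ is the norm in $L^2(X)$. Inner products are linear in the first argument. Cutoffs are scalar, with values in $[0,1]$.

**The Helmholtz resolvent.** Let $R_\Delta(\lambda)$ have kernel $e^{i\lambda|x-y|}/(4\pi|x-y|)$. It is entire in $\lambda$ as a map $L^2_{\rm comp}\to H^2_{\rm loc}$, and it equals $(-\Delta-\lambda^2)^{-1}$ for $\operatorname{Im}\lambda>0$. For a fixed ball $B$ and bounded $\operatorname{Im}\lambda$, one has [DZ, Theorem 3.1]
$$
\|R_\Delta(\lambda)\|_{L^2(B)\to H^j(B)}\le C(1+|\lambda|)^{j-1},\qquad j=0,1, \tag{2.1}
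$$
with the ordinary Sobolev norms.

**Pseudodifferential operators.** Only Section 8.2 uses the semiclassical Weyl quantization $\operatorname{op}[a]$. We need the composition formula, $L^2$ boundedness, Borel summation and the elliptic parametrix [Zw, Chapter 4].

## 3 Dirac and CAP Hamiltonians

**The Dirac operator.** Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square one. They are traceless. Put $\mathbb D_0=-ic\hbar\,\boldsymbol\alpha\cdot\nabla+\beta mc^2$ and $\mathbb D=\mathbb D_0+\mathbb V$, with domain $H^1(\mathbb R^3)$. The next two assumptions hold throughout.

**Assumption 3.1.** The matrix $\mathbb V$ is smooth and Hermitian, and $\operatorname{supp}\mathbb V\subset B(0,R_0')$.

**Assumption 3.2.** The function $W:\mathbb R^3\to\mathbb C$ is smooth and bounded, with $\operatorname{Re}W\ge0$ and $|\operatorname{Im}W|\le C\sqrt{\operatorname{Re}W}$. For some $0<R_1<R_2$ and $\delta_0>0$, it is supported in $\{|x|\ge R_1\}$ and satisfies $\operatorname{Re}W\ge\delta_0$ on $\{|x|>R_2\}$.

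**CAP Hamiltonians.** Fix $R>R_2$. The symbol $\mathbb J$ stands for either $\mathbb J_\infty=\mathbb D-iW$ on $L^2(\mathbb R^3)$ or $\mathbb J_R=\mathbb D_R-iW$ on $L^2(B(0,R))$. Here $\mathbb D_R$ is any self-adjoint extension of $\mathbb D|_{C_0^\infty(B(0,R))}$.

In [KM], $\mathbb D_R$ is called the Dirichlet realization. This cannot mean that all four components vanish on the sphere, for then $\mathbb J_R$ would have no eigenvalues, by unique continuation. We therefore allow every self-adjoint boundary condition, including the Dirichlet condition on the two upper components in the standard representation.

**Hyperbolicity and nontrapping.** The following conditions are needed only for Theorem 5.2. Let $d(x,\xi)=c\,\boldsymbol\alpha\cdot\xi+\beta mc^2+\mathbb V(x)$.

**Assumption 3.3.** Distinct eigenvalues of $d$ satisfy $|\lambda_j-\lambda_k|\ge\langle\xi\rangle/C$ on $T^*\mathbb R^3$.

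By continuity, each gap between consecutive eigenvalues then vanishes everywhere or nowhere. Evaluating outside $\operatorname{supp}\mathbb V$, we see that $d$ has exactly two eigenvalues $\lambda_-<\lambda_+$, both double. They are smooth because their multiplicity is constant.

**Assumption 3.4.** Every Hamiltonian trajectory $(x(t),\xi(t))$ of $\lambda_+$ or $\lambda_-$ with energy in $I$ and $x(0)\in\operatorname{supp}W$ has $x(t)$ unbounded.

This is all we need of the nontrapping hypothesis of [KM, Theorem 5.2], which is imposed over $\operatorname{supp}W$; see the discussion after Assumption 3.5 there.

## 4 The free resolvent and resonances

Resonances and CAP eigenvalues will both be described in the following way.

**Definition 4.1.** Let $\Omega$ be a fixed ball or $\mathbb R^3$. Let $U$ be a bounded matrix function, independent of $\hbar$, with compact support in $\Omega$. Let $G(z)$ be a holomorphic family of bounded operators on $L^2(\Omega)$, defined for $\operatorname{dist}(z,I)<\hbar$. Put
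$$
T(z)=1+UG(z),\qquad F(z)=G(z)T(z)^{-1},
$$
the latter wherever the inverse exists. The pair $(U,G)$ is *admissible* if

- **(A1)** $\|G(z)\|\le C/\hbar$ and $\|(\mathbb D_0-z)G(z)\|\le C$, where $\mathbb D_0$ acts on distributions in $\Omega$;
- **(A2)** for $\operatorname{Im}z>0$, $T(z)$ is invertible and $\|F(z)\|\le1/\operatorname{Im}z$.

We call $z$ a *singular point* of the pair if $T(z)$ is not injective.

Fix $R_3>\max(R,R_0')$ and $B=B(0,R_3+1)$. For $z$ near $I$ let $k(z)=c^{-1}(z^2-m^2c^4)^{1/2}$, positive on $I$, and define
$$
G_0(z)=(c\hbar)^{-2}(\mathbb D_0+z)R_\Delta\big(k(z)/\hbar\big):L^2(B)\to H^1(B). \tag{4.1}
$$
Since $\mathbb D_0^2=-c^2\hbar^2\Delta+m^2c^4$, this is the compression of $(\mathbb D_0-z)^{-1}$ to $L^2(B)$ when $\operatorname{Im}z>0$. By analytic continuation,
$$
(\mathbb D_0-z)G_0(z)=1,\qquad G_0(z)(\mathbb D_0-z)v=v\quad\text{for } v\in H^1_{\rm comp}(B). \tag{4.2}
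$$
Taking limits from the upper half-plane also gives $\operatorname{Im}G_0(E)\ge0$ for $E\in I$.

As in [KM], resonances are the eigenvalues of $\mathbb D_\theta=\mathbb D_{0,\theta}+\mathbb V$, obtained by a complex distortion outside a large ball. They do not depend on the distortion, which we take to be trivial near $\overline B$. We use one qualitative fact about the free operator: for $z$ in a fixed neighborhood of $I$, the operator $\mathbb D_{0,\theta}-z$ is invertible and its inverse compresses to $G_0(z)$ on $L^2(B)$. See [Kh, Sections 3–4] for the distortion theory and [Du, Section 2] for the explicit kernel of this inverse.

**Lemma 4.2.** *The pair $(\mathbb V,G_0)$ is admissible on $B$, and its singular points are the resonances of $\mathbb D$ with $\operatorname{dist}(z,I)<\hbar$.*

*Proof.* The number $k(z)/\hbar$ has modulus comparable to $1/\hbar$ and bounded imaginary part. Thus (2.1) and (4.2) give (A1).

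For $\operatorname{Im}z>0$, let $\widetilde F$ be the compression of $(\mathbb D-z)^{-1}$ to $L^2(B)$. The resolvent identities give $T^{-1}=1-\mathbb V\widetilde F$ and $F=\widetilde F$, and (A2) follows.

Finally,
$$
\mathbb D_\theta-z=\big(1+\mathbb V(\mathbb D_{0,\theta}-z)^{-1}\big)(\mathbb D_{0,\theta}-z).
$$
Null vectors of the first factor are supported in $\operatorname{supp}\mathbb V$, so they are exactly the null vectors of $1+\mathbb VG_0(z)$. ∎

## 5 Main results

For real $E$ and $\varepsilon>0$ put
$$
\mathcal R(E,\varepsilon)=\Big[E-\varepsilon\log\tfrac1\hbar,\;E+\varepsilon\log\tfrac1\hbar\Big]+i[-\varepsilon,0].
$$
Below, $C_*$ is a sufficiently large constant and $0<\hbar\le\hbar_0$, with $\hbar_0$ sufficiently small.

### 5.1 The case $R_0'<R_1$

**Theorem 5.1.** *Let $R_0'<R_1$.*

1. *If $z_0$ is a resonance of $\mathbb D$ in*
$$
I+i\Big[-\frac{\hbar^5}{C_*\log\frac1\hbar},\,0\Big],
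$$
*then $\mathbb J$ has an eigenvalue in $\mathcal R(\operatorname{Re}z_0,\varepsilon)$, where $\varepsilon=\hbar^{-5}|\operatorname{Im}z_0|+\mathcal O(\hbar^\infty)$.*

2. *If $w_0$ is an eigenvalue of $\mathbb J$ in*
$$
I+i\Big[-\Big(\frac{\hbar^4}{C_*\log\frac1\hbar}\Big)^2,\,0\Big],
$$
*then $\mathbb D$ has a resonance in $\mathcal R(\operatorname{Re}w_0,\varepsilon)$, where $\varepsilon=\hbar^{-4}|\operatorname{Im}w_0|^{1/2}+\mathcal O(\hbar^\infty)$.*

### 5.2 The case $R_1\le R_0'$

**Theorem 5.2.** *Let $R_1\le R_0'$, and let Assumptions 3.3 and 3.4 hold. Then part 1 of Theorem 5.1 remains true without change.*

This contains [KM, Theorem 5.2], which has $\hbar^6$ in the hypothesis and $\hbar^{-6}$ in the conclusion.

## 6 Properties of CAP Hamiltonians

Put $\omega=\sqrt{\operatorname{Re}W}$. From now on, $\chi\in C_0^\infty(B(0,R))$ is a fixed cutoff equal to $1$ near $\overline{B(0,R_2)}$. The commutator $[\mathbb D,\chi]=-ic\hbar\,\boldsymbol\alpha\cdot\nabla\chi$ is a multiplication operator, and Assumption 3.2 gives the pointwise bound
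$$
|W|+(1-\chi)+\big|[\mathbb D,\chi]\big|\le C\omega. \tag{6.1}
$$
On the common domain of $\mathbb J$ and $\mathbb J^*$ we have
$$
-\operatorname{Im}\langle\mathbb Jf,f\rangle=\operatorname{Im}\langle\mathbb J^*f,f\rangle=\|\omega f\|^2. \tag{6.2}
$$

**Lemma 6.1.** *If $E$ is real and $\mathbb J-E$ is invertible, then $\|(\mathbb J-E)^{-1}\omega\|^2\le\|(\mathbb J-E)^{-1}\|$.*

*Proof.* For $f=(\mathbb J^*-E)^{-1}g$, identity (6.2) gives
$$
\|\omega f\|^2=\operatorname{Im}\langle g,f\rangle\le\|(\mathbb J-E)^{-1}\|\,\|g\|^2.
$$
Now take adjoints. ∎

**Lemma 6.2.** *Let $G_1(z)=(\mathbb J-i\delta_0\chi-z)^{-1}$. The pair $(i\delta_0\chi,G_1)$ is admissible, and $F(z)=(\mathbb J-z)^{-1}$. Its singular points are the eigenvalues of $\mathbb J$ with $\operatorname{dist}(z,I)<\hbar$.*

*Proof.* We have $\omega^2+\delta_0\chi\ge\delta_0$. By (6.2), both $\mathbb J-i\delta_0\chi-z$ and its adjoint are bounded below by $\delta_0+\operatorname{Im}z\ge\delta_0/2$. So $G_1$ exists and is uniformly bounded. The same is then true of
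$$
(\mathbb D_0-z)G_1=1-(\mathbb V-iW-i\delta_0\chi)G_1,
$$
which proves (A1). The identity $T(z)=(\mathbb J-z)G_1(z)$ identifies $F$ and the singular points. Property (A2) follows from (6.2). ∎

## 7 Resolvent bounds and resonances

The following estimate is our only tool for producing resonances and eigenvalues.

**Proposition 7.1.** *For every admissible pair there is $C_0\ge1$ with the following property. If $E\in I$, $0<r\le\hbar$ and $D(E,r)$ contains no singular point, then $T(E)$ is invertible and*
$$
\|F(E)\|\le C_0\,\hbar^{-3}\,\frac{\log(1/r)}{r}.
$$

*Proof.* **Step 1: reduction to a matrix.** Choose $\psi\in C_0^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}U$. By (A1), $\|(\mathbb D_0-z)\psi G(z)\|\le C$.

Expand in Fourier series on a fixed cube containing $\operatorname{supp}\psi$ in its interior. Let $S_\kappa$ project onto the modes $e^{ix\cdot\xi/\hbar}$ with $|\xi|\le\kappa$. On the other modes, $\mathbb D_0-z$ is bounded below by $c\kappa-|z|$. Hence, for large $\kappa$,
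$$
\|UG(z)-US_\kappa\psi G(z)\|\le C/\kappa.
$$
In particular $UG(z)$ is compact, so $T(z)$ is invertible throughout $D(E,r)$.

Fix $\kappa$ with $C/\kappa\le\frac12$, and let $\Pi$ be the orthogonal projection onto the range of $US_\kappa$. It has rank $n\le C\hbar^{-3}$, and $\|(1-\Pi)UG\|\le\frac12$. Write
$$
T=(1+K)T_0,\qquad T_0=1+(1-\Pi)UG,\qquad K=\Pi UG\,T_0^{-1}.
$$
Then $\|T_0^{\pm1}\|\le2$ and $\|K\|\le C/\hbar$. The restriction $M(z)$ of $1+K(z)$ to $\operatorname{Ran}\Pi$ is a holomorphic, invertible $n\times n$ matrix on $D(E,r)$, and
$$
F=G\,T_0^{-1}(1-M^{-1}K). \tag{7.1}
$$

**Step 2: Harnack's inequality.** Since $r\le\hbar$ is small, $\|M\|\le r^{-2}$. Therefore
$$
H(z)=-\log\big|\det\big(r^2M(z)\big)\big|
$$
is harmonic and nonnegative on $D(E,r)$.

The matrix $M^{-1}$ is a restriction of $T_0T^{-1}=T_0(1-UF)$. At $z_1=E+ir/2$, property (A2) thus gives $\|M(z_1)^{-1}\|\le C/r\le r^{-2}$, so $H(z_1)\le4n\log(1/r)$. By Harnack's inequality, $H\le36n\log(1/r)$ on $D(E,r/2)$.

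The singular values of $r^2M$ are at most $1$ and have product $e^{-H}$, so $\|M^{-1}\|\le e^H$. By (7.1),
$$
\|F\|\le e^\Lambda\quad\text{on }D(E,r/2),\qquad \Lambda=C\hbar^{-3}\log(1/r)\ge1. \tag{7.2}
$$

**Step 3: the maximum principle.** Consider
$$
\Phi(\zeta)=e^{-\Lambda(\zeta^2+2i\zeta)}F(E+r\zeta/3),\qquad \zeta=s+it\in[-1,1]+i[-1,1/\Lambda].
$$
Here $|r\zeta/3|<r/2$, so (7.2) applies. We have
$$
\operatorname{Re}(\zeta^2+2i\zeta)=s^2+1-(1+t)^2.
$$
On the bottom and on the vertical sides this is at least $1-3/\Lambda$, so $\|\Phi\|\le e^3$ there. On the top it is at least $-3/\Lambda$, so (A2) gives $\|\Phi\|\le3e^3\Lambda/r$. Hence $\|F(E)\|=\|\Phi(0)\|\le3e^3\Lambda/r$. ∎

**Corollary 7.2.** *Let $E\in I$ and $0<\rho\le\hbar^4/(10C_0\log\frac1\hbar)$. Suppose that $T(E)$ is not invertible, or that $\|F(E)\|\ge1/\rho$. Then there is a singular point $z$ with $\operatorname{Im}z\le0$ and*
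$$
|z-E|\le2C_0\hbar^{-3}\rho\log(1/\rho)\le2C_0\hbar^{-7/2}\rho+\mathcal O(\hbar^\infty).
$$

*Proof.* The number $r=2C_0\hbar^{-3}\rho\log(1/\rho)$ satisfies $\rho\le r\le\hbar$. If $D(E,r)$ contained no singular point, Proposition 7.1 would show that $T(E)$ is invertible and $\|F(E)\|\le1/(2\rho)$, contrary to the hypothesis. Singular points have $\operatorname{Im}z\le0$ by (A2). For the last inequality, use $\rho\log(1/\rho)\le t\rho+e^{-t}$ with $t=\hbar^{-1/2}$. ∎

## 8 Proof of main results

Put $X=\operatorname{supp}W\cap\overline{B(0,R_3)}$.

### 8.1 Separated supports

We first show that the state of a narrow resonance is small outside the interaction region. Fix $s\in(R_0',R_3)$ and let $Y=\{s\le|x|\le R_3\}$. Choose $\chi_1\in C_0^\infty(B(0,R_3))$ equal to $1$ on $B(0,s)$.

**Lemma 8.1.** *Let $z_0=E-i\gamma$ be a resonance with $E\in I$ and $0\le\gamma\le\hbar^3$. Then there is $u\in H^1(B)$ with $(\mathbb D-z_0)u=0$, $\|u\|_{B(0,R_3)}=1$ and*
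$$
\|u\|_Y^2\le C\gamma/\hbar+\mathcal O(\hbar^\infty).
$$

*Proof.* Take a nonzero null vector $f$ of $1+\mathbb VG_0(z_0)$ and put $u=G_0(z_0)f$. Then
$$
(\mathbb D_0-z_0)u=f=-\mathbb Vu.
$$
We may therefore normalize $u$ as stated. Then $\|f\|\le C$ and $\operatorname{supp}f\subset B(0,R_0')$.

Write $G=G_0(E)$ and $v=Gf-u$. Cauchy's estimate on $D(E,\hbar)$, together with (A1) and (4.2), gives
$$
\|v\|\le C\gamma\hbar^{-2},\qquad(\mathbb D_0-E)v=i\gamma u. \tag{8.1}
$$

Choose $\psi\in C_0^\infty\big(B\setminus\overline{B(0,R_0')}\big)$ equal to $1$ on $Y$. We claim that the outgoing wave $\psi Gf$ and the incoming wave $\psi G^*f$ are almost orthogonal. By (4.1), the kernel of $G$ off the diagonal is $\hbar^{-2}e^{ik(E)|x-y|/\hbar}a(x-y)$. Here $a$ and its derivatives are bounded on compact subsets of $\mathbb R^3\setminus\{0\}$, uniformly in $\hbar$ and $E$. For $|y|,|y'|\le R_0'$, the kernel of $G\psi^2G$ is thus
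$$
\hbar^{-4}\int e^{ik(E)(|x-y|+|x-y'|)/\hbar}\,a(y-x)\,\psi(x)^2\,a(x-y')\,dx.
$$
On $\operatorname{supp}\psi$, both $x\cdot(x-y)$ and $x\cdot(x-y')$ have a positive lower bound. So does the radial derivative of the phase. Repeated integration by parts shows that the kernel is $\mathcal O(\hbar^\infty)$, whence
$$
\langle\psi Gf,\psi G^*f\rangle=\langle G\psi^2Gf,f\rangle=\mathcal O(\hbar^\infty).
$$
Since $G-G^*=2i\operatorname{Im}G$ and $0\le\operatorname{Im}G\le C/\hbar$, it follows that
$$
\|\psi Gf\|^2\le\|\psi(G-G^*)f\|^2+\mathcal O(\hbar^\infty)\le\frac C\hbar\operatorname{Im}\langle Gf,f\rangle+\mathcal O(\hbar^\infty). \tag{8.2}
$$

The number $\langle u,f\rangle=-\langle u,\mathbb Vu\rangle$ is real, so $\operatorname{Im}\langle Gf,f\rangle=\operatorname{Im}\langle v,f\rangle$. Integrating by parts and using (8.1), we find
$$
\langle v,f\rangle=\langle\chi_1v,(\mathbb D_0-z_0)u\rangle=\langle[\mathbb D_0,\chi_1]v,u\rangle+i\gamma\langle\chi_1(u-v),u\rangle.
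$$
This has modulus at most $C\hbar\|v\|\|u\|_Y+C\gamma$. Inserting this bound in (8.2) and using $u=Gf-v$ gives
$$
\|u\|_Y^2\le2\|v\|^2+C\|v\|\|u\|_Y+C\gamma/\hbar+\mathcal O(\hbar^\infty).
$$
The lemma follows by Young's inequality, because $\|v\|^2\le C\gamma^2\hbar^{-4}\le C\gamma/\hbar$. ∎

*Proof of Theorem 5.1.* **1.** Write $z_0=E-i\gamma$, and take $u$ from Lemma 8.1 with $s=R_1$. Then $X\subset Y$, so
$$
\|u\|_X^2\le C\gamma/\hbar+\mathcal O(\hbar^\infty). \tag{8.3}
$$
This is the only use of the hypothesis $R_0'<R_1$.

The function $\chi u$ lies in the domain of $\mathbb J$, and $\|\chi u\|\ge1-\|u\|_X\ge\frac12$. By (6.1),
$$
(\mathbb J-E)\chi u=-i\gamma\chi u+\big([\mathbb D,\chi]-iW\chi\big)u=-i\gamma\chi u+\omega g,\qquad\|g\|\le C\|u\|_X.
$$
Suppose $\mathbb J-E$ is invertible, and let $\mu$ be the norm of its inverse. Lemma 6.1 gives
$$
\tfrac12\le\mu\gamma+C\sqrt\mu\,\|u\|_X.
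$$
One of the two terms on the right is at least $\frac14$. Therefore
$$
1/\mu\le C\big(\gamma+\|u\|_X^2\big)\le\rho:=C'\gamma/\hbar+\mathcal O(\hbar^\infty),
$$
where we take the remainder to be positive.

For large $C_*$, this $\rho$ lies in the range allowed by Corollary 7.2. Whether or not $\mathbb J-E$ is invertible, that corollary and Lemma 6.2 give an eigenvalue $w$ with $\operatorname{Im}w\le0$ and
$$
|w-E|\le C\hbar^{-9/2}\gamma+\mathcal O(\hbar^\infty)\le\hbar^{-5}\gamma+\mathcal O(\hbar^\infty).
$$
Thus $w\in\mathcal R(E,\varepsilon)$.

**2.** Write $w_0=E-i\gamma$, and let $\mathbb Jf=w_0f$ with $\|f\|=1$. By (6.2), $\|\omega f\|=\sqrt\gamma$. Put
$$
v=\chi f,\qquad g=(\mathbb D-E)v=\big([\mathbb D,\chi]+iW\chi-i\gamma\chi\big)f.
$$
By (6.1), $\|g\|\le C\sqrt\gamma$ and $\|v\|\ge1-C\sqrt\gamma\ge\frac12$. Also $v\in H^1_{\rm comp}(B)$, because $\mathbb D_0v\in L^2$.

For the pair $(\mathbb V,G_0)$, identity (4.2) gives $T(E)(\mathbb D_0-E)v=g$. If $T(E)$ is invertible, then $F(E)g=v$, and so $\|F(E)\|\ge1/\rho$ with $\rho=C\sqrt\gamma+e^{-1/\hbar}$. For large $C_*$, Corollary 7.2 and Lemma 4.2 give a resonance $z$ with $\operatorname{Im}z\le0$ and
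$$
|z-E|\le C\hbar^{-7/2}\sqrt\gamma+\mathcal O(\hbar^\infty)\le\hbar^{-4}\sqrt\gamma+\mathcal O(\hbar^\infty).
$$
Thus $z\in\mathcal R(E,\varepsilon)$. ∎

### 8.2 Overlapping supports

It remains to establish (8.3) when $X$ reaches into the interaction region.

**Lemma 8.2.** *Let Assumptions 3.3 and 3.4 hold. For $E\in I$ and $v\in H^1(\mathbb R^3)$ supported in $B(0,R_3)$,*
$$
\|v\|_X\le C\hbar^{-1}\|(\mathbb D-E)v\|+\mathcal O(\hbar^\infty)\|v\|. \tag{8.4}
$$

*Proof.* **Step 1: a scalar principal symbol.** The sum $\tau=\lambda_++\lambda_-=\frac12\operatorname{tr}\mathbb V(x)$ depends only on $x$. From $(d-\lambda_+)(d-\lambda_-)=0$ we obtain
$$
(d+E-\tau)(d-E)=-(\lambda_+-E)(\lambda_--E)=:p.
$$
Thus $p$ is a real scalar symbol, polynomial in $\xi$ with leading part $c^2|\xi|^2$. By the Leibniz rule,
$$
P:=(\mathbb D+E-\tau)(\mathbb D-E)=\operatorname{op}[p]+\hbar q(x)
$$
with a smooth, compactly supported matrix $q$.

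On $\{\lambda_\pm=E\}$ the Hamiltonian vector fields satisfy $H_p=\pm(\lambda_+-\lambda_-)H_{\lambda_\pm}$. The factor $\lambda_+-\lambda_-$ is bounded above and away from zero there. By Assumption 3.4, the flow $\Psi^t$ of $p$ therefore carries each point of $\{p=0,\ x\in X\}$ into $\{|x|>R_3\}$ at some real time.

**Step 2: propagation.** Suppose that $a\in C_0^\infty(T^*\mathbb R^3)$ and $\Psi^{t_0}(\operatorname{supp}a)\subset\{|x|>R_3\}$. For $t$ between $0$ and $t_0$, we construct $A(t)$ with matrix symbol $\sim\sum_j\hbar^ja_j(t)$ such that
$$
A(0)=\operatorname{op}[a],\qquad A'(t)+\frac i\hbar[P,A(t)]=\mathcal O_{L^2\to L^2}(\hbar^\infty).
$$
Because $p$ is scalar, this amounts to the equations
$$
(\partial_t+H_p)a_j+i[q,a_j]=f_j,
$$
where $f_0=0$ and $f_j$ is a linear differential expression in $a_0,\dots,a_{j-1}$. These are linear ordinary differential equations along $\Psi^t$. Their solutions, with $a_0(0)=a$ and $a_j(0)=0$ for $j\ge1$, are supported in $\Psi^t(\operatorname{supp}a)$. Borel summation gives $A(t)$.

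Put $v_t=A(t)v$. Disjointness of supports gives $\|v_{t_0}\|=\mathcal O(\hbar^\infty)\|v\|$. Moreover,
$$
\partial_tv_t=-\frac i\hbar\operatorname{op}[p]v_t-iqv_t+\frac i\hbar A(t)(\mathbb D+E-\tau)(\mathbb D-E)v+\mathcal O(\hbar^\infty)\|v\|.
$$
Here $\operatorname{op}[p]$ is symmetric, while $q$ and $A(t)(\mathbb D+E-\tau)$ are uniformly bounded. Differentiating $\|v_t\|^2$ and applying Gronwall's inequality from $t_0$ to $0$, we bound $\|\operatorname{op}[a]v\|$ by the right side of (8.4).

**Step 3: covering.** The set $\{p=0,\ x\in X\}$ is compact. Choose $\psi\in C_0^\infty(\mathbb R^3)$ equal to $1$ on $X$ and supported sufficiently close to $X$. By Step 1 and a partition of unity,
$$
\psi=b+a^{(1)}+\dots+a^{(N)},
$$
where each $a^{(i)}$ is as in Step 2 and $|p|\ge\langle\xi\rangle^2/C$ on $\operatorname{supp}b$.

The elliptic parametrix gives $\operatorname{op}[b]=\operatorname{op}[b']P+\mathcal O(\hbar^\infty)$ with $b'\in S(\langle\xi\rangle^{-2})$. Hence
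$$
\|\operatorname{op}[b]v\|\le C\|(\mathbb D-E)v\|+\mathcal O(\hbar^\infty)\|v\|.
$$
Summing proves (8.4). The same partition and the same times work for all nearby energies, so the estimate is uniform on the compact interval $I$. ∎

*Proof of Theorem 5.2.* Write $z_0=E-i\gamma$. Take $u$ from Lemma 8.1, with any fixed $s\in(R_0',R_3)$, and put $v=\chi_1u$. Then
$$
\|(\mathbb D-E)v\|=\big\|-i\gamma v+[\mathbb D,\chi_1]u\big\|\le\gamma+C\hbar\|u\|_Y.
$$
Since $u=v$ on $X\setminus Y$, Lemma 8.2 yields
$$
\|u\|_X\le\|u\|_Y+\|v\|_X\le C\big(\|u\|_Y+\gamma/\hbar\big)+\mathcal O(\hbar^\infty).
$$
By Lemma 8.1 and $\gamma/\hbar\le1$, this implies (8.3). The rest of the proof of Theorem 5.1, part 1, applies unchanged. ∎
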